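\documentclass[a4paper,english,fontsize=10pt,parskip=half,abstract=true]{scrartcl}
\usepackage{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\operatorname{C}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\FF}{\mathbb{F}}

\title{Lower defect groups and fusion numbers of blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

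\begin{document}
\frenchspacing
\maketitle

\begin{abstract}\noindent
The fusion number $\gamma(B)$ of a $p$-block $B$ of a finite group is the sum of the reciprocal orders of its lower defect groups, counted with multiplicities. Sambale conjectured that $\gamma(B)\ge1$, with equality precisely for nilpotent blocks. We disprove this conjecture for every prime $p$. Our counterexamples are blocks of solvable groups with one simple module and a normal elementary abelian defect group. Moreover, we show that the fusion numbers of such blocks are dense in the positive real numbers.
\end{abstract}

\section{Introduction}

This paper is concerned with the question of how many lower defect groups a block must have. Let $F$ be an algebraically closed field of characteristic $p>0$, and let $B$ be a block of $FG$ for a finite group $G$. Let $X(B)$ be the part of the character table of $G$ whose rows belong to $\Irr(B)$. Over a suitable valuation ring with residue field $F$, the non-zero elementary divisors of $X(B)^{\mathrm t}\overline{X(B)}$ can be taken to be powers $e_1,\ldots,e_k$ of $p$, where $k=k(B)$. They are the orders of Brauer's lower defect groups~\cite{Brauer} of $B$, listed with multiplicities (see \cite[Proposition~11]{Sambale}). Sambale introduced the \emph{fusion number}
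\[\gamma(B):=\frac{1}{e_1}+\ldots+\frac{1}{e_k}\]
and conjectured in \cite[Conjecture~8]{Sambale} that
\begin{equation}\label{conj}
\gamma(B)\ge1,\quad\text{with equality if and only if $B$ is nilpotent.}
\end{equation}
If $G$ is a $p$-group, then $\gamma(B)=1$ is the class equation. In general, \eqref{conj} would detect nilpotent blocks by a single number computed from the character table. It was verified in \cite[Theorem~10]{Sambale} for nilpotent blocks, for groups with only one block, for cyclic defect groups, for symmetric groups, for simple groups of Lie type in defining characteristic and for the quasisimple groups in the ATLAS. By \cite[Proposition~9]{Sambale}, it strengthens Puig's conjecture that $B$ is nilpotent whenever $l(b)=1$ for all $B$-subsections $(u,b)$. A proof of Puig's conjecture has recently been given by Jiang, Zhang and Zhou~\cite{JZZ}. As far as we know, \eqref{conj} has remained open.

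We show that \eqref{conj} is false in every characteristic. For each prime $p$, our main theorem provides a $p$-block $B$ of a solvable group with normal elementary abelian defect group such that
\[l(B)=1\qquad\text{and}\qquad\gamma(B)<0.98.\]
It follows that no positive constant is a lower bound for $\gamma(B)$. In fact, the fusion numbers of non-nilpotent $p$-blocks are dense in $(0,\infty)$. The inertial quotients of our counterexamples are elementary abelian $\ell$-groups for primes $\ell\ge5$. At the end we prove that the same construction with $\ell=2$ always satisfies \eqref{conj}. No computer calculations are needed.

Lemma~\ref{layer} below resembles an argument of Külshammer, Otokita and Sambale~\cite[Lemmas~1 and 2]{KOS}, who build on Passman~\cite{Passman}. They cut the center $ZB$ into layers indexed by $p$-subgroups $Q$ and send each layer by the Brauer homomorphism into a free $F\Z(Q)$-module. This bounds the Loewy length of $ZB$. We use a similar description to compare the dimension of each layer with $|Q|$. This turns \eqref{conj} into a statement on configurations of vectors in a symplectic space, and we give a configuration for which it fails. The underlying construction of blocks with one simple module from extraspecial groups is well known (see \cite{BensonGreen,HollowayKessar}).

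Our notation follows \cite{KOS}. We write $ZA$ for the center of an algebra $A$, and $X^+\in FG$ for the sum of the elements of $X\subseteq G$. For a $p$-subgroup $Q\le G$, let $I_Q(G)$ be spanned by the sums $K^+$ of those conjugacy classes $K$ which contain an element $g$ such that $Q$ is a Sylow $p$-subgroup of $\C_G(g)$. We call $Q$ a defect group of $K$. Then
\[I_{\le Q}(G):=\sum_{P\le Q}I_P(G)\qquad\text{and}\qquad I_{<Q}(G):=\sum_{P<Q}I_P(G)\]
are ideals of $ZFG$. The multiplicity of $Q$ as a lower defect group of $B$ is
\[m_B(Q):=\dim_F\bigl(I_{\le Q}(G)1_B/I_{<Q}(G)1_B\bigr)\]
(see \cite{Olsson}). Thus,
\begin{equation}\label{defgamma}
\gamma(B)=\sum_Q\frac{m_B(Q)}{|Q|},
\end{equation}
where $Q$ runs through the $p$-subgroups of $G$ up to conjugation.

\section{Results}

Our first lemma makes the layers from \cite{KOS} explicit for groups with a normal abelian Sylow $p$-subgroup. Fixed points, denoted by superscripts, are taken with respect to conjugation.

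\begin{Lemma}\label{layer}
Let $G=D\rtimes H$, where $D$ is an abelian $p$-group and $H$ is a $p'$-group. Let $B$ be a block of $FG$ such that $1_B\in F\Z(G)$. For $h\in H$ and $Q\le D$ put
\[c_h:=[D,h]^+h\qquad\text{and}\qquad L_Q:=\bigoplus_{\substack{h\in H\\\C_D(h)=Q}}FQ\,c_h.\]
Then $L_Q$ is a free $FQ$-module with the displayed elements $c_h$ as a basis, and the Brauer homomorphism $\Br_Q$ induces an isomorphism of vector spaces
\[I_{\le Q}(G)1_B/I_{<Q}(G)1_B\cong(L_Q1_B)^{\N_H(Q)}.\]
\end{Lemma}
\begin{proof}
For $h\in H$ and $g\in Dh$, the unique Sylow $p$-subgroup of $\C_G(g)$ is $\C_D(g)=\C_D(h)$. Let
\[M:=\{g\in G:\C_D(g)=Q\}.\]
If $K$ is a conjugacy class with defect group $Q$, then $K\cap\C_G(Q)=K\cap M$, and this set is a single $\N_G(Q)$-orbit. Every $\N_G(Q)$-orbit on $M$ arises in this way from exactly one class. Hence, $\Br_Q$ maps $I_Q(G)$ isomorphically onto $(FM)^{\N_G(Q)}$, where $FM$ denotes the span of $M$.

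Let $h\in H\cap M$. Coprime action gives $D=Q\times[D,h]$. Therefore, the $D$-orbits on $Dh$ are the $|Q|$ sets $u[D,h]h$ with $u\in Q$. This shows that $FQ\,c_h$ is free of rank one and that $(FM)^D=L_Q$. Since $\N_G(Q)=D\N_H(Q)$, we obtain $\Br_Q(I_Q(G))=L_Q^{\N_H(Q)}$.

Multiplication by an element of $\Z(G)$ preserves $L_Q$ and every $I_P(G)$, and it commutes with $\Br_Q$. The same is therefore true for $1_B$. In particular, $I_{\le Q}(G)1_B=I_Q(G)1_B\oplus I_{<Q}(G)1_B$, and the claim follows.
\end{proof}

Next we define the blocks to be studied. Let $\ell\ne p$ be a prime and $n\ge1$. We equip $V:=\FF_\ell^n\oplus\FF_\ell^n$ with the non-degenerate alternating form
\[\omega\bigl((x,y),(x',y')\bigr):=x\cdot y'-x'\cdot y,\]
where the dot is the standard scalar product. For $T\subseteq V$, let $\langle T\rangle$ be the span of $T$ and $T^\perp$ its orthogonal space with respect to $\omega$. Let $H$ be the extraspecial group on the set $\FF_\ell^n\times\FF_\ell^n\times\FF_\ell$ with multiplication
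\[(x,y,c)(x',y',c'):=(x+x',\,y+y',\,c+c'+x\cdot y').\]
Its center $Z$ is generated by $z:=(0,0,1)$, and we identify $H/Z$ with $V$. For $v=(x,y)\in V$ we put $\widehat v:=(x,y,0)$. Then
\begin{equation}\label{comm}
\widehat w\,\widehat v\,\widehat w^{-1}=\widehat v\,z^{\omega(w,v)}\qquad(v,w\in V).
\end{equation}

Let $q>1$ be a power of $p$ with $q\equiv1\pmod\ell$, and let $\xi\in\FF_q^\times$ have order $\ell$. Let $S$ be a subset of $V$ which spans $V$. We take $D$ to be the additive group of $\FF_q^S$, written multiplicatively when it is regarded as a subgroup of $G$ below. The support $\supp(u)\subseteq S$ of $u\in D$ is the set of its non-zero coordinates. We let $\widehat vz^i\in H$ multiply the coordinate indexed by $s\in S$ by $\xi^{\omega(s,v)}$, and form
\[G:=D\rtimes H.\]
Since $S$ spans $V$, we have $\C_G(D)=D\times Z$. As $D$ is a normal $p$-subgroup, the block idempotents of $FG$ lie in $F\C_G(D)$, and hence in $FZ$. Moreover, $Z$ is central in $G$. So, after fixing $\zeta\in F^\times$ of order $\ell$, the element
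\[e:=\frac1\ell\sum_{i=0}^{\ell-1}\zeta^{-i}z^i\]
is a block idempotent with $ze=\zeta e$. We write $B(S,q):=FGe$.

This block has defect group $D$ and inertial quotient $G/\C_G(D)\cong V\ne0$. In particular, it is not nilpotent. The group $D$ acts trivially on all simple $FG$-modules, and $H$ has exactly one simple module on which $z$ acts as $\zeta$. Thus $l(B(S,q))=1$.

For $v\in V$ we set
\[S_v:=S\cap v^\perp\qquad\text{and}\qquad U_v:=\langle S_v\rangle.\]
The following number depends only on $S$:
\[\sigma(S):=\sum_{\substack{v\in V\\v\in U_v}}\frac1{|U_v|}.\]

\begin{Proposition}\label{formula}
For $B:=B(S,q)$ we have
\begin{equation}\label{exact}
\gamma(B)=\sum_{v\in V}\ \sum_{\substack{T\subseteq S_v\\v\in\langle T\rangle}}\frac{(q-1)^{|T|}}{q^{|S_v|}\,|\langle T\rangle|}.
\end{equation}
Consequently,
\begin{equation}\label{bounds}
\Bigl(1-\frac1q\Bigr)^{|S|}\sigma(S)\le\gamma(B)\le\Bigl(1+\frac{\ell-1}q\Bigr)^{|S|}\sigma(S).
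\end{equation}
\end{Proposition}
\begin{proof}
For $v\in V$ let
\[Q_v:=\C_D(\widehat v)=\{u\in D:\supp(u)\subseteq S_v\}.\]
This is a normal subgroup of $G$ of order $q^{|S_v|}$, and $[D,\widehat v]$ is normal in $G$ as well. Every conjugacy class of $G$ has one of the groups $Q_v$ as its defect group. Put $f_v:=c_{\widehat v}\,e$. Since $c_{\widehat vz^i}\,e=\zeta^if_v$, we have
\[L_Qe=\bigoplus_{v:\,Q_v=Q}FQ\,f_v.\]
The elements $uf_v$ with $u\in Q_v$ form an $F$-basis of $FQ_v\,f_v$, because they are non-zero and have disjoint supports in $G$. By \eqref{comm},
\[\widehat w\,(uf_v)\,\widehat w^{-1}=\zeta^{\omega(w,v)}\,(\widehat wu\widehat w^{-1})f_v\qquad(w\in V).\]
Hence, $FQ_v\,f_v$ is a monomial module for $H/Z=V$. Now Lemma~\ref{layer} and \eqref{defgamma} give
\[\gamma(B)=\sum_{v\in V}\frac{\dim(FQ_v\,f_v)^H}{|Q_v|}.\]

Let $u\in Q_v$ and $T:=\supp(u)$. The stabilizer of $u$ in $V$ is $T^\perp$. So the orbit of $u$ has length $|V:T^\perp|=|\langle T\rangle|$. It contributes one dimension to the fixed space if $T^\perp$ fixes $uf_v$, and nothing otherwise. The first case occurs if and only if $v\in T^{\perp\perp}=\langle T\rangle$. There are $(q-1)^{|T|}$ elements with support $T$, and they are permuted by $V$. Therefore,
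\begin{equation}\label{dim}
\dim(FQ_v\,f_v)^H=\sum_{\substack{T\subseteq S_v\\v\in\langle T\rangle}}\frac{(q-1)^{|T|}}{|\langle T\rangle|}.
\end{equation}
This proves \eqref{exact}.

The inner sum in \eqref{exact} is empty unless $v\in U_v$. Keeping only the terms with $T=S_v$ yields the lower bound in \eqref{bounds}. For the upper bound we use $|U_v|\le\ell^{|S_v\setminus T|}|\langle T\rangle|$. It shows that the inner sum is at most
\[\frac1{q^{|S_v|}|U_v|}\sum_{T\subseteq S_v}(q-1)^{|T|}\ell^{|S_v\setminus T|}=\frac1{|U_v|}\Bigl(1+\frac{\ell-1}q\Bigr)^{|S_v|}.\qedhere\]
\end{proof}

Formula \eqref{exact} can also be checked against the original definition of $\gamma(B)$. The set $\Irr(B)$ consists of the characters lying over a fixed faithful character of $Z$. By the second orthogonality relation, $X(B)^{\mathrm t}\overline{X(B)}$ is therefore block diagonal with respect to the orbits of $Z$, acting by multiplication on the conjugacy classes of $G$. An orbit of length $1$ gives a zero block. An orbit of length $\ell$, containing the class of $g$, gives a block of rank one with elementary divisor $\lvert\C_G(g)\rvert_p$. For $g=u\widehat v$ with $u\in Q_v$, the second case occurs exactly when $v\in\langle\supp(u)\rangle$, in agreement with \eqref{dim}.

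As an example, let $n=1$ and $S_0:=\{(1,0),(0,1)\}$. Then
\begin{equation}\label{small}
\sigma(S_0)=\frac1{\ell^2}+\frac{2(\ell-1)}\ell>1.
\end{equation}
For $\ell=2$ and $q=3$ we get the non-principal block of $C_3^2\rtimes D_8$. It has four lower defect groups of order $9$ and two of order $3$, so its fusion number is $10/9$.

By Proposition~\ref{formula}, it suffices to find a spanning set $S$ with $\sigma(S)<1$. Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the standard basis of $\FF_\ell^3$.

\begin{Lemma}\label{config}
Let $n=3$ and $\ell\ge3$. Define
\begin{align*}
A&:=\{(1,1,c),\ (1,c,1):c\in\FF_\ell^\times\}\subseteq\FF_\ell^3,\\
S(\ell)&:=\{(a,0):a\in A\}\cup\{(0,\epsilon_1),(0,\epsilon_2),(0,\epsilon_3)\}\subseteq V.
\end{align*}
Then $S(\ell)$ spans $V$, $|S(\ell)|=2\ell$ and
\[\sigma(S(\ell))=1-\frac{(\ell-1)^2(2\ell^3-10\ell^2+7\ell-1)}{\ell^6}.\]
\end{Lemma}
\begin{proof}
Write $a_c:=(1,1,c)$ and $b_c:=(1,c,1)$. The only coincidence among these vectors is $a_1=b_1$. Hence, $|A|=2\ell-3$. Since $a_1,a_2,b_2$ span $\FF_\ell^3$, the first two claims hold.

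For $x,y\in\FF_\ell^3$, let $\wt(x)$ be the number of non-zero coordinates of $x$, and put
\[X_y:=\langle a\in A:a\cdot y=0\rangle,\qquad Y_x:=\langle\epsilon_i:x_i=0\rangle.\]
For $v=(x,y)$ we have $U_v=X_y\oplus Y_x$. So $v\in U_v$ if and only if
\[x\in X_y\qquad\text{and}\qquad x_iy_i=0\quad(i=1,2,3).\]
We call such an $x$ \emph{admissible} for $y$. Since $\dim Y_x=3-\wt(x)$, it follows that
\begin{equation}\label{tau}
\ell^6\sigma(S(\ell))=\sum_{y\in\FF_\ell^3}\tau(y),\qquad\text{where}\qquad\tau(y):=\ell^{3-\dim X_y}\sum_{x\text{ admissible for }y}\ell^{\wt(x)}.
\end{equation}
Every $x$ is admissible for $y=0$. Hence, $\tau(0)=(\ell^2-\ell+1)^3$.

Now let $y\ne0$. Any two distinct elements of $A$ are linearly independent. Thus $\dim X_y$ is $0$, $1$ or $2$ according to whether the equation $a\cdot y=0$ has no, one or several solutions $a\in A$. We go through the vectors $y$ up to non-zero scalars. In the following list, $s$ and $t$ range over $\FF_\ell^\times$.
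\begin{enumerate}[(i)]
\item $\wt(y)=1$. There are no solutions, since the elements of $A$ have no zero coordinates.

\item $y=(-1,t,0)$. For $t\ne1$, the only solution is $b_{1/t}$. For $t=1$, all $\ell-1\ge2$ vectors $a_c$ are solutions. The vectors $y=(-1,0,t)$ behave in the same way, with the roles of $a_c$ and $b_c$ interchanged.

\item $y=(0,-1,t)$. The solutions are $a_{1/t}$ and $b_t$. They coincide if and only if $t=1$.

\item $y=(-1,s,t)$. The solutions are $a_{(1-s)/t}$, provided $s\ne1$, and $b_{(1-t)/s}$, provided $t\ne1$. If both exist, they coincide if and only if $s+t=1$. Hence, there is no solution for $s=t=1$. There is exactly one solution for the $2(\ell-2)$ pairs in which just one of $s,t$ equals $1$, and for the $\ell-2$ pairs with $s+t=1$. The remaining $(\ell-2)(\ell-3)$ pairs give two solutions.
\end{enumerate}

If $\dim X_y\le1$, then all non-zero vectors in $X_y$ have weight $3$, so only $x=0$ is admissible. The same conclusion holds if $\wt(y)=3$. In the remaining case $\dim X_y=\wt(y)=2$, we have $X_y=\{x:x\cdot y=0\}$. Here the admissible vectors are the multiples of $\epsilon_i$, where $y_i=0$. Altogether we obtain the following table:
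\[\begin{array}{c|c|c|c}
\dim X_y&\wt(y)&\text{number of $y$ up to scalars}&\tau(y)\\\hline
0&1\text{ or }3&3+1=4&\ell^3\\
1&2\text{ or }3&(2\ell-3)+(3\ell-6)=5\ell-9&\ell^2\\
2&2&2+(\ell-2)=\ell&\ell(\ell^2-\ell+1)\\
2&3&(\ell-2)(\ell-3)&\ell
\end{array}\]
The third column adds up to $\ell^2+\ell+1$, as it should. We deduce that
\[\sum_{y\ne0}\tau(y)=(\ell-1)(\ell^4+9\ell^3-13\ell^2+6\ell).\]
On the other hand,
\[\ell^6-\tau(0)=(\ell-1)(3\ell^4-3\ell^3+4\ell^2-2\ell+1).\]
Now \eqref{tau} yields
\[\ell^6\bigl(1-\sigma(S(\ell))\bigr)=(\ell-1)(2\ell^4-12\ell^3+17\ell^2-8\ell+1)=(\ell-1)^2(2\ell^3-10\ell^2+7\ell-1).\qedhere\]
\end{proof}

The choice of $A$ is explained by the terms of order $1/\ell$. The vectors with $y=0$ contribute $1-3/\ell+O(\ell^{-2})$ to $\sigma(S(\ell))$. Each of the three coordinate planes for $y$ could restore $1/\ell$ of this loss. By (ii) and (iii) above, only the plane $y_1=0$ does so.

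We can now refute \eqref{conj}.

\begin{Theorem}\label{main}
Let $p$ be any prime, and let $\ell\ge5$ be a prime different from $p$. For every sufficiently large power $q$ of $p$ with $q\equiv1\pmod\ell$, the block $B:=B(S(\ell),q)$ of the solvable group $\FF_q^{2\ell}\rtimes H$, where $|H|=\ell^7$, satisfies
\[\gamma(B)<1.\]
It has a normal elementary abelian defect group of order $q^{2\ell}$, inertial quotient $C_\ell^6$ and $l(B)=1$. We have $\gamma(B)<0.98$ in each of the following cases:
\begin{enumerate}[(i)]
\item $p\ne5$, $\ell=5$ and $q=p^{12}$.
\item $p=5$, $\ell=7$ and $q=5^6$.
\end{enumerate}
\end{Theorem}
\begin{proof}
The structure of $B$ was determined above. Since
\[2\ell^3-10\ell^2+7\ell-1=2\ell^2(\ell-5)+7\ell-1>0,\]
Lemma~\ref{config} gives $\sigma(S(\ell))<1$. By \eqref{bounds}, $\gamma(B)$ tends to $\sigma(S(\ell))$ as $q\to\infty$. This proves the first claim.

In (i) and (ii), the congruence $q\equiv1\pmod\ell$ holds by Fermat's little theorem. In case (i) we have $q\ge2^{12}$, and \eqref{bounds} gives
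\[\gamma(B)\le\Bigl(1-\frac{544}{5^6}\Bigr)\Bigl(1+\frac1{1024}\Bigr)^{10}<0.966\cdot1.01<0.98.\]
In case (ii) we get
\[\gamma(B)\le\Bigl(1-\frac{8784}{7^6}\Bigr)\Bigl(1+\frac6{5^6}\Bigr)^{14}<0.926\cdot1.01<0.98.\qedhere\]
\end{proof}

The next result shows that \eqref{conj} cannot be repaired by lowering the constant, and that there is no gap around the value $1$.

\begin{Corollary}\label{dense}
Fix a prime $p$. Let $\mathcal B$ be the class of non-nilpotent $p$-blocks of solvable groups with one simple module and a normal elementary abelian defect group. Then the following holds:
\begin{enumerate}[(i)]
\item For every $r\ge1$, some $B\in\mathcal B$ of defect at most $120r$ satisfies $\gamma(B)<0.98^r$.
\item The set $\{\gamma(B):B\in\mathcal B\}$ is dense in $(0,\infty)$.
\end{enumerate}
\end{Corollary}
\begin{proof}
Let $B_1,B_2\in\mathcal B$ be blocks of $G_1$ and $G_2$ respectively. The block $B_1\otimes B_2$ of $G_1\times G_2$ belongs to $\mathcal B$, since defect groups and inertial quotients are the corresponding direct products and $l(B_1\otimes B_2)=l(B_1)l(B_2)$. Moreover, $X(B_1\otimes B_2)$ is the Kronecker product of $X(B_1)$ and $X(B_2)$. The elementary divisors of a Kronecker product are the pairwise products of those of the factors. Hence,
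\[\gamma(B_1\otimes B_2)=\gamma(B_1)\gamma(B_2).\]
The two explicit blocks in Theorem~\ref{main} have defect $120$ and $84$. Their $r$-th tensor powers prove (i).

For (ii), let $t>0$ and $0<\delta<1$. By \eqref{small} and \eqref{bounds}, some block in $\mathcal B$ has fusion number greater than $1$. A suitable tensor power has fusion number $\beta>t$. By Lemma~\ref{config}, $\sigma(S(\ell))$ tends to $1$ from below as $\ell\to\infty$. Choosing first $\ell$ and then $q$ large, we find a block in $\mathcal B$ with fusion number $\alpha\in(1-\delta,1)$. Let $j$ be the least positive integer with $\alpha^j\beta\le t$. Then $\alpha^j\beta$ is the fusion number of a block in $\mathcal B$, and it lies in the interval $((1-\delta)t,t]$.
\end{proof}

Some restriction on $\ell$ in Theorem~\ref{main} is necessary, whichever set $S$ is chosen. The linear algebra in the following proof is Sutner's theorem on the all-ones problem~\cite{Sutner}. We include the short argument.

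\begin{Proposition}\label{two}
If $\ell=2$, then $\gamma(B(S,q))>1$ for every spanning set $S\subseteq V$ and every power $q>1$ of the odd prime $p$.
\end{Proposition}
\begin{proof}
Let $B:=B(S,q)$ and $a:=\frac{q-1}{2q}$, so that $a+\frac1q=1-a$. For $R\subseteq S$, let $v(R)\in V$ be the sum of the elements of $R$. If $v\in\langle T\rangle$, then exactly $2^{|T|}/|\langle T\rangle|$ subsets $R\subseteq T$ satisfy $v(R)=v$. Hence, \eqref{exact} becomes
\[\gamma(B)=\sum_{R\subseteq S}\ \sum_{R\subseteq T\subseteq S_{v(R)}}a^{|T|}q^{-|S_{v(R)}\setminus T|}=\sum_{\substack{R\subseteq S\\R\subseteq S_{v(R)}}}a^{|R|}(1-a)^{|S_{v(R)}\setminus R|}.\]
The numbers $\pi(M):=a^{|M|}(1-a)^{|S\setminus M|}$ for $M\subseteq S$ are positive and add up to $1$. The summand belonging to $R$ on the right is the sum of $\pi(M)$ over all $M$ with $M\cap S_{v(R)}=R$. Therefore,
\[\gamma(B)=\sum_{M\subseteq S}\pi(M)\nu(M),\qquad\text{where}\qquad\nu(M):=\bigl|\{R\subseteq M:M\cap S_{v(R)}=R\}\bigr|.\]

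We identify the subsets of $M$ with their characteristic vectors in $\FF_2^M$. Then $\nu(M)$ counts the solutions $r$ of the linear system $Wr=\mathbf 1$, where $\mathbf 1$ is the all-ones vector and $W:=(\delta_{st}+\omega(s,t))_{s,t\in M}$. The matrix $W$ is symmetric with diagonal $\mathbf 1$. If $Ww=0$, then $0=w\cdot Ww=w\cdot\mathbf 1$. Thus $\mathbf 1$ is orthogonal to the kernel of $W$ and so lies in its image. This shows that $\nu(M)\ge1$ for all $M$. Since $S$ spans $V$, there exist $s,t\in S$ with $\omega(s,t)=1$, and then $\nu(\{s,t\})=2$. Hence, $\gamma(B)>1$.
\end{proof}

We have not decided whether our construction yields a counterexample for $\ell=3$, where Lemma~\ref{config} only gives $\sigma(S(3))=1+64/729$. Moreover, our results refute \eqref{conj} through its inequality. Although Corollary~\ref{dense} provides non-nilpotent blocks with fusion number arbitrarily close to $1$ on either side, we do not know one whose fusion number is exactly $1$.

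\begin{thebibliography}{9}

\bibitem{BensonGreen}
D.~J. Benson and E.~L. Green, \emph{Non-principal blocks with one simple module}, Q. J. Math. \textbf{55} (2004), 1--11.

\bibitem{Brauer}
R.~Brauer, \emph{Defect groups in the theory of representations of finite groups}, Illinois J. Math. \textbf{13} (1969), 53--73.

\bibitem{HollowayKessar}
M.~Holloway and R.~Kessar, \emph{Quantum complete rings and blocks with one simple module}, Q. J. Math. \textbf{56} (2005), 209--221.

\bibitem{JZZ}
F.~Jiang, K.~Zhang and Y.~Zhou, \emph{Blocks with a single automorphism orbit of irreducible Brauer characters}, arXiv:2604.09161.

\bibitem{KOS}
B.~Külshammer, Y.~Otokita and B.~Sambale, \emph{Loewy lengths of centers of blocks II}, arXiv:1703.01917.

\bibitem{Olsson}
J.~B. Olsson, \emph{Lower defect groups}, Comm. Algebra \textbf{8} (1980), 261--288.

\bibitem{Passman}
D.~S. Passman, \emph{The radical of the center of a group algebra}, Proc. Amer. Math. Soc. \textbf{78} (1980), 323--326.

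\bibitem{Sambale}
B.~Sambale, \emph{Character tables and defect groups}, J. Algebra \textbf{562} (2020), 323--340. Statement numbers refer to arXiv:2007.04919.

\bibitem{Sutner}
K.~Sutner, \emph{Linear cellular automata and the Garden-of-Eden}, Math. Intelligencer \textbf{11} (1989), no.~2, 49--53.

\end{thebibliography}

\end{document}
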